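\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{exa}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{Z}_{>0}}
\newcommand{\ep}{\varepsilon}
\newcommand{\af}{\alpha}
\newcommand{\ph}{\varphi}
\newcommand{\W}{\operatorname{W}}
\newcommand{\Cu}{\operatorname{Cu}}
\newcommand{\DF}{\operatorname{DF}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\cc}[1]{\langle #1 \rangle}

\title[A Direct Proof of Pureness]{A Direct Proof of Pureness for Crossed Products of $C(X,D)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Archey, Buck, Mohammadkarimi, Phillips, and Seth proved that the crossed product of $C(X,D)$ by an automorphism lying over a minimal homeomorphism is pure, for $X$ an infinite compact metric space and $D$ a simple unital pure C*-algebra. We give a short proof from the basic properties of Cuntz comparison. It uses no large subalgebras, no recursive subhomogeneous algebras, and no earlier permanence or dimension reduction theorem for pureness. The main observation is that comparison of arbitrary elements reduces to comparison of one fixed full element.
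\end{abstract}

\maketitle

\section{Introduction}

The crossed product by a minimal homeomorphism $h$ of an infinite compact metric space $X$ absorbs the Jiang--Su algebra if $X$ is finite dimensional (\cite{TW}), or more generally if $h$ has mean dimension zero (\cite{EN}). Without such a hypothesis, even strict comparison can fail (\cite{GK}). Archey, Buck, and Phillips (\cite{ABP}) studied what happens when $C(X)$ is replaced by $C(X,D)$ for a simple unital C*-algebra~$D$, and found that regularity of $D$ can make up for large mean dimension. For nonnuclear~$D$, a natural form of regularity is Winter's pureness (\cite{Win}), the combination of strict comparison and almost divisibility.

The main result of Archey, Buck, Mohammadkarimi, Phillips, and Seth, Theorem~4.6 of~\cite{ABMPS}, says that if $D$ is pure and $\af \in \Aut(C(X,D))$ lies over~$h$, then $C^*(\Z, C(X,D), \af)$ is pure. Their proof has three stages. By~\cite{ABP}, an orbit breaking subalgebra is large in the sense of~\cite{Phl}, and is a direct limit of recursive subhomogeneous algebras over~$D$. This subalgebra is pure by the theorem of Seth and Vilalta on $C(Y,D)$ (\cite{SV}) and the permanence theorems of~\cite{PTV}. Finally, pureness is lifted from the large subalgebra, using the computation of its Cuntz semigroup in~\cite{Phl} and the dimension reduction theorem of~\cite{APTV}. The theorem of Seth and Vilalta itself depends on a further dimension reduction theorem and on Glimm halving for bundles (\cite{BK}).

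Two later papers bear on the problem. Thiel (\cite{Th}) shows that a simple unital nonelementary C*-algebra with strict comparison by traces is pure. This disposes of divisibility, once comparison is known, provided all quasitraces are traces. Elliott, Li, Niu, and Wang (\cite{ELNW}) obtain comparison in exact crossed products from Rokhlin towers, tracial approximation, and comparison hypotheses on the coefficients.

In this paper we prove the theorem (Theorem~\ref{T_Main}) without any of these results. Beyond elementary facts about Cuntz semigroups and crossed products, we quote only the Hahn--Banach type theorem for ordered semigroups (Theorem~\ref{T_States}). The algebra $D$ need not be separable, exact, or finite, and there is no condition on dimension or mean dimension. We take $X$ to be infinite, as is implicit in~\cite{ABMPS}, where the proof begins by choosing a nonperiodic point. (For finite $X$, the question concerns arbitrary automorphisms of~$D$, and neither proof addresses it.) We do not treat the separate results of~\cite{ABMPS} on compact groups.

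The idea is as follows. Suppose the rank of $b$ exceeds that of $a$ by~$\delta$, and some full element $e$ is Cuntz below everything of rank at least~$\delta$. Write $a$ as a sum of positive pieces, each Cuntz below~$e$, and fit them into $b$ one at a time. The pieces need not be orthogonal, and the sum of their ranks may be huge. However, each partial sum is at most~$a$, so it leaves room of rank $\delta$ in~$b$, and the next piece fits. It therefore suffices to fit one small constant function into~$b$. Both in $C(X,D)$ and in the crossed product, we do this by the same procedure, with pieces given by a partition of unity.

Fitting small pieces into successive complements is a familiar strategy in dimension reduction (\cite{Win}, \cite{APTV}), and our way of taking complements is a variant of Lemma~7.1 of~\cite{RW}. We have not found the criterion just described in the literature. Other borrowed ideas are identified where they are used.

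Section~\ref{S_Prelim} fixes notation, and Section~\ref{S_Full} proves the criterion. Section~\ref{S_CXD} treats $C(X,D)$, and Section~\ref{S_CP} treats the crossed product. Section~\ref{S_Ex} recalls an example.

\section{Preliminaries}\label{S_Prelim}

\subsection{Cuntz Subequivalence}

Let $A$ be a unital C*-algebra. For positive matrices $a$ and $b$ over~$A$, we write $a \precsim b$ if $a$ is a limit of elements $v^* b v$, with $v$ a rectangular matrix over~$A$. The resulting ordered semigroup of classes is $\W(A)$, and $\Cu(A)$ is its analog for $(A \otimes \mathcal{K})_+$. See~\cite{GP} for the basic theory.

\begin{ntn}
For any \emph{selfadjoint} $a \in M_n(A)$, we write $\cc{a} \in \W(A)$ for the class of its positive part $a_+$. Thus $\cc{a - \ep}$ is the class of $(a-\ep)_+$. The class of $1_A$ is $\cc{1}$. An element $\nu \in \W(A)$ is \emph{full} if $\cc{1} \leq m \nu$ for some $m \in \N$, and $e \in A_+$ is full if $\cc{e}$ is.
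\end{ntn}

We use the following facts without comment.

\begin{lem}
Let $a$ and $b$ be selfadjoint matrices over~$A$.
\begin{enumerate}
\item If $a \leq v^* b v$ for some~$v$, then $\cc{a} \leq \cc{b}$.
\item If $a$ and $b$ have the same size, then $\cc{a + b} \leq \cc{a} + \cc{b}$.
\item If $a \geq 0$ is a limit of elements $v^* b v$, then $\cc{a} \leq \cc{b}$.
\item If $a \geq 0$ and $v$ is a limit of matrices $w a$, then $\cc{v v^*} = \cc{v^* v} \leq \cc{a}$.
\end{enumerate}
\end{lem}

\begin{proof}
These are standard for positive elements. In general, (1) follows from $a_+^3 = a_+ a a_+ \leq (v a_+)^* b_+ (v a_+)$, and (2) follows from $a + b \leq a_+ + b_+$. In~(3), part~(1) gives $\cc{a - \ep} \leq \cc{b}$ for every $\ep > 0$.
\end{proof}

\subsection{Dimension Functions and Pureness}

\begin{dfn}
A \emph{dimension function} on $A$ is an additive order preserving map $d \colon \W(A) \to [0,\infty)$ with $d(\cc{1}) = 1$. The set of these is $\DF(A)$. We abbreviate $d(\cc{a})$ to $d(a)$, and call it the \emph{rank} of~$a$.
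\end{dfn}

For $a, b \in M_n(A)$ selfadjoint and $t \in M_n(A)_+$, we have $d(b - t) \geq d(b) - d(t)$, and
\begin{equation}\label{Eq_Perturb}
|d(a) - d(b)| \leq d(t) \qquad \text{if } a - b \in \overline{t M_n(A)},
\end{equation}
since then $\cc{\pm (a - b)} \leq \cc{(a-b)^2} \leq \cc{t}$.

The next result is Proposition~2.1 of~\cite{OPR}, applied to $\W(A)$. It is stated there with states normalized at~$\nu$. Since $\nu$ is full, these are multiples of dimension functions. The case $\DF(A) = \varnothing$ is included.

\begin{thm}\label{T_States}
Let $\mu, \nu \in \W(A)$, with $\nu$ full. If $d(\mu) < d(\nu)$ for all $d \in \DF(A)$, then $(r+1)\mu \leq r \nu$ for some $r \in \N$.
\end{thm}

\begin{dfn}
The algebra $A$ is \emph{pure} if the following hold.
\begin{enumerate}
\item[(P1)] If $\mu, \nu \in \W(A)$, $k \in \N$, and $(k+1)\mu \leq k \nu$, then $\mu \leq \nu$.
\item[(P2)] For $a \in M_n(A)_+$, $\ep > 0$, and $k \in \N$, there is $\lambda \in \W(A)$ such that $k \lambda \leq \cc{a}$ and $\cc{a - \ep} \leq (k+1)\lambda$.
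\end{enumerate}
\end{dfn}

The usual definition asks for almost unperforation and almost divisibility of $\Cu(A)$. It is equivalent to this one, because every element of $\Cu(A)$ is the supremum of a $\ll$-increasing sequence in $\W(A)$, and both $\ll$ and suprema are compatible with addition.

\begin{cor}\label{C_Pure}
Let $A$ be a unital C*-algebra.
\begin{enumerate}
\item If $A$ satisfies (P1), $\nu$ is full, and $d(\mu) < d(\nu)$ for all $d \in \DF(A)$, then $\mu \leq \nu$.
\item If $A$ satisfies (P2) and $\gamma > 0$, there is $c \in A_+$ with $\|c\| = 1$ and $d(c) \leq \gamma$ for all $d \in \DF(A)$.
\end{enumerate}
\end{cor}

\begin{proof}
Part~(1) is immediate from Theorem~\ref{T_States}. For~(2), take $k > 1/\gamma$ and $\lambda$ with $k \lambda \leq \cc{1} \leq (k+1)\lambda$, and normalize a nonzero diagonal entry of a positive matrix representing~$\lambda$.
\end{proof}

\section{Comparison from a Single Full Element}\label{S_Full}

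The following lemma fits an element $c$ into~$b$ while keeping away from~$t$. We will take $t$ to be a large multiple of whatever has to be avoided.

\begin{lem}\label{L_Fit}
Let $A$ be a unital C*-algebra. Let $b \in M_n(A)$ be selfadjoint, let $t \in M_n(A)_+$, and let $c \in M_r(A)_+$ be a contraction with $\cc{c} \leq \cc{b - t}$. Then for every $\ep \in (0,1)$ there is $v \in M_{n,r}(A)\, c$ such that
\[
\| v^* b v - c \| < \ep \qquad \text{and} \qquad \| v^* t v \| \leq 2.
\]
\end{lem}

\begin{proof}
Set $z = (b - t)_+$. Then $z b z \geq z (b - t) z = z^3$, so $c \precsim z b z$. Choose $w$ with $\| w^* z b z w - c \| < \ep$. For small $\gamma > 0$, the element $v = z w (c + \gamma)^{-1} c$ still satisfies $\| v^* b v - c \| < \ep$. Since $v^* (b - t) v \geq 0$, we get $v^* t v \leq v^* b v \leq 2$.
\end{proof}

\begin{prp}\label{P_Crit}
Let $A$ be a unital C*-algebra, let $\Omega \subseteq \DF(A)$, and let $\delta > 0$. Suppose there is a full $e \in A_+$ such that $\cc{e} \leq \nu$ for every $\nu \in \W(A)$ with $\inf_{d \in \Omega} d(\nu) \geq \delta$. Then $\mu \leq \nu$ whenever $\mu, \nu \in \W(A)$ satisfy $d(\mu) + \delta \leq d(\nu)$ for all $d \in \Omega$.
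\end{prp}

\begin{proof}
Write $\mu = \cc{a}$ and $\nu = \cc{b}$, for positive contractions $a, b \in M_n(A)$. Since $e$ is full, there are $y_1, \ldots, y_M \in M_{1,n}(A)$ with $\sum_i y_i^* e y_i = 1_n$. Set
\[
a_i = a^{1/2} y_i^* e y_i a^{1/2} \qquad \text{and} \qquad s_l = a_1 + \cdots + a_l.
\]
Then $a_i \precsim e$ and $0 = s_0 \leq s_1 \leq \cdots \leq s_M = a$. We prove by induction that $s_l \precsim b$.

Suppose $s_{l-1} \precsim b$, and let $\ep \in (0,1)$. Lemma~\ref{L_Fit}, with $t = 0$, gives $w \in M_n(A) s_{l-1}$ with $\| w^* b w - s_{l-1} \| < \ep$. Now set $t = \ep^{-2} b w w^* b$. Then $t \precsim s_{l-1} \leq a$, so $d(b - t) \geq d(b) - d(a) \geq \delta$ for all $d \in \Omega$. Hence $\cc{a_l} \leq \cc{e} \leq \cc{b - t}$. Lemma~\ref{L_Fit} gives $v$ with $\| v^* b v - a_l \| < \ep$ and $\| w^* b v \| \leq \sqrt{2}\, \ep$. Therefore
\[
\| (w + v)^* b (w + v) - s_l \| < 5 \ep.
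\]
As $\ep$ is arbitrary, $s_l \precsim b$.
\end{proof}

\section{Comparison and Divisibility in $C(X,D)$}\label{S_CXD}

In this section, $X$ is a compact metric space and $D$ is a simple unital pure C*-algebra with $\DF(D) \neq \varnothing$. We regard $D$ and $C(X)$ as subalgebras of $C(X,D)$. Nonzero elements of $D_+$ are full in $C(X,D)$. Let $\Omega_X \subseteq \DF(C(X,D))$ be the set of dimension functions $b \mapsto d(b(x))$, for $x \in X$ and $d \in \DF(D)$.

\begin{lem}\label{L_Cut}
Let $b \in M_n(C(X,D))_+$ and $k \in \N$ satisfy $d(b) > 1/k$ for all $d \in \Omega_X$. Then there is $\eta > 0$ such that $d(b - \eta) \geq 1/k$ for all $d \in \Omega_X$.
\end{lem}

\begin{proof}
Let $x \in X$. By Corollary~\ref{C_Pure}(1), $\cc{1} \leq k \cc{b(x)}$ in $\W(D)$. So there is a column $v$ over $D$ with $v^* (1_k \otimes b(x)) v \geq 2$. Then $v^* \bigl( 1_k \otimes (b(x') - \eta) \bigr) v \geq 1$ for all $x'$ near $x$ and all small~$\eta$. Now use compactness of~$X$.
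\end{proof}

The first step of the next proof plays the role that Glimm halving for bundles (\cite{BK}) plays in~\cite{SV}.

\begin{prp}\label{P_CXD}
Let $\delta > 0$, and let $\mu, \nu \in \W(C(X,D))$ satisfy $d(\mu) + \delta \leq d(\nu)$ for all $d \in \Omega_X$. Then $\mu \leq \nu$.
\end{prp}

\begin{proof}
Fix an integer $k > 1/\delta$. By Proposition~\ref{P_Crit}, it suffices to find a nonzero $c \in D_+$ such that $c \precsim b$ for every $b \in M_n(C(X,D))_+$ with $\inf_{d \in \Omega_X} d(b) \geq \delta$.

\emph{Step 1: $X \subseteq \R^m$.}
Use Corollary~\ref{C_Pure}(2) to choose $c \in D_+$ of norm~$1$ with $d(c) \leq 1/(3^{m+1} k)$ for all $d \in \DF(D)$. Given~$b$, take $\eta$ from Lemma~\ref{L_Cut}, and let $\ep \in (0,1)$. There are nonzero $\ph_1, \ldots, \ph_M \in C(X)_+$ such that:
\begin{itemize}
\item $\sum_i \ph_i^2 = 1$;
\item for each $i$, there are at most $3^m$ indices $j$ with $\ph_i \ph_j \neq 0$;
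\item $\| b(x) - b(x') \| < \ep \eta$ whenever $\ph_i(x) \ph_i(x') \neq 0$.
\end{itemize}
(Take square roots of products of tent functions on a fine cubical grid.) Choose $x_i$ with $\ph_i(x_i) \neq 0$, and set $b_i = b(x_i)$.

We choose $v_1, \ldots, v_M \in M_{n,1}(D)\, c$ in turn. At stage~$i$, set
\[
t = \eta + \ep^{-2} \sum_{j < i, \ \ph_i \ph_j \neq 0} b_i v_j v_j^* b_i .
\]
Each term of the sum is Cuntz below~$c$. So, for $d \in \DF(D)$,
\[
d(b_i - t) \geq d(b_i - \eta) - 3^m d(c) \geq \tfrac{2}{3k} > d(c).
\]
Thus $\cc{c} \leq \cc{b_i - t}$ by Corollary~\ref{C_Pure}(1). Lemma~\ref{L_Fit} gives $v_i$ with
\[
\| v_i^* b_i v_i - c \| < \ep, \qquad \| v_i \|^2 \leq 2/\eta, \qquad \text{and} \qquad \| v_j^* b_i v_i \| \leq \sqrt{2}\, \ep
\]
for all $j$ occurring in the sum.

If $\ph_i(x) \ph_j(x) \neq 0$ and $j \leq i$, then replacing $b_i$ by $b(x)$ changes $v_j^* b_i v_i$ by at most $2\ep$. So $v_j^* b(x) v_i$ is within $4 \ep$ of $c$ if $j = i$, and within $4\ep$ of $0$ if $j < i$. The case $j > i$ follows by taking adjoints. For $v = \sum_i \ph_i v_i$, we conclude that
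\[
\| v^* b v - c \| \leq 4 \ep \Bigl\| \sum_i \ph_i \Bigr\|^2 \leq 4 \cdot 3^m \ep .
\]
Hence $c \precsim b$. This proves the proposition for $X \subseteq \R^m$, for all $m$ and~$\delta$.

\emph{Step 2: the general case.}
Choose a nonzero $c \in D_+$ with $d(c) \leq 1/(2k)$ for all $d \in \DF(D)$. Given~$b$, take $\eta$ from Lemma~\ref{L_Cut}. Choose a partition of unity $f_1, \ldots, f_m$ and points $x_i \in X$ with $\| \sum_i f_i b(x_i) - b \| \leq \eta/2$. Then $b' = \sum_i f_i b(x_i) - \eta/2$ satisfies $b - \eta \leq b' \leq b$. Let $Y \subseteq \R^m$ be the range of $(f_1, \ldots, f_m)$. The entries of $b'$ lie in the subalgebra $C(Y,D) \subseteq C(X,D)$, and $d(c) + 1/(2k) \leq d(b')$ for all $d \in \Omega_Y$. By Step~1, $\cc{c} \leq \cc{b'} \leq \cc{b}$.
\end{proof}

We need divisibility only up to an error of $\cc{1}$. The rounding device in the proof also appears in Lemma~2.2 of~\cite{Th}.

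\begin{lem}\label{L_Div}
Let $a \in M_n(C(X,D))$ be selfadjoint, let $\ep > 0$, and let $k \in \N$. Then there is $\lambda \in \W(C(X,D))$ such that $k \lambda \leq \cc{a} + \cc{1}$ and $\cc{a - \ep} \leq k \lambda + \cc{1}$.
\end{lem}

\begin{proof}
Choose a partition of unity $f_1, \ldots, f_m$ and points $x_i \in X$ such that $\| a(x) - a(x_i) \| < \ep/3$ when $f_i(x) \neq 0$. Set $M = 2 (m+1) n$. By (P2), there are positive matrices $z_i$ over $D$ with
\[
k M \cc{z_i} \leq \cc{a(x_i) - \ep/3} \qquad \text{and} \qquad \cc{a(x_i) - 2\ep/3} \leq (k M + 1) \cc{z_i}.
\]
Let $d \in \DF(D)$. Then $k\, d(z_i) \leq n/M$, and
\[
d(a(x) - \ep) - n/M \leq k M\, d(z_i) \leq d(a(x)) \qquad \text{when } f_i(x) \neq 0.
\]
Set $z = \bigoplus_{i=1}^m \bigoplus_{l=1}^M (f_i - l/M)_+ z_i$. The number of $l$ with $f_i(x) > l/M$ lies between $M f_i(x) - 1$ and $M f_i(x)$. Averaging the last display with weights $f_i(x)$ therefore gives
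\[
d(a(x) - \ep) - (m+1) n/M \leq k\, d(z(x)) \leq d(a(x)).
\]
Take $\lambda = \cc{z}$, and apply Proposition~\ref{P_CXD} with $\delta = 1/2$.
\end{proof}

\section{Pureness of the Crossed Product}\label{S_CP}

\begin{ntn}
Let $X$ be an infinite compact metric space, let $h \colon X \to X$ be a minimal homeomorphism, and let $D$ be a simple unital pure C*-algebra. Set $C = C(X,D)$. Let $\af \in \Aut(C)$ lie over~$h$, so that $\af(f) = f \circ h^{-1}$ for $f \in C(X)$. Set $B = C^*(\Z, C, \af)$. Let $u \in B$ be the standard unitary, with $u a u^* = \af(a)$ for $a \in C$, and let $E \colon B \to C$ be the standard faithful conditional expectation. We apply $\af$ and $E$ to matrices entrywise.

A matrix over $B$ has \emph{propagation at most $K$} if it has the form $\sum_{|m| \leq K} b_m u^m$ with matrices $b_m$ over~$C$. For $a \in M_n(B)$ selfadjoint and $\eta > 0$, there is a selfadjoint $b$ of finite propagation with $a - \eta \leq b \leq a$.

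For $N \in \N$ and $b \in M_n(B)$, set
\[
U_N = \bigl( 1, u, \ldots, u^{N-1} \bigr) \otimes 1_n \qquad \text{and} \qquad b_{[N]} = E(U_N^* b U_N) \in M_{Nn}(C).
\]
Since $E(U_N^* U_N) = 1$, we have $(b - \eta)_{[N]} = b_{[N]} - \eta$ for $\eta \in \R$.
\end{ntn}

Call $\ph \in C(X)_+$ \emph{$L$-separated} if $\ph \af^m(\ph) = 0$ for $0 < |m| < L$. Since $h$ has no periodic points, this holds for all $\ph$ supported in a small enough neighborhood of any given point. For such~$\ph$,
\begin{equation}\label{Eq_Sep}
\ph q \ph = \ph^2 E(q) \qquad \text{whenever $q$ has propagation less than $L$.}
\end{equation}

\subsection{Preliminary Results}

We begin with the usual argument for simplicity, which also settles the purely infinite case.

\begin{lem}\label{L_Simple}
Every nonzero $\nu \in \W(B)$ is full. If $\DF(D) = \varnothing$, then moreover $\mu \leq \nu$ for all $\mu \in \W(B)$.
\end{lem}

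\begin{proof}
Taking a diagonal entry, choose a nonzero $a \in B_+$ with $\cc{a} \leq \nu$. Since $E(a) \neq 0$, there is a selfadjoint $b \leq a$ of finite propagation with $E(b)_+ \neq 0$. Choose $x \in X$ and $\eta > 0$ such that $c = (E(b)(x) - \eta)_+ \in D$ is nonzero. For a nonzero $\ph \in C(X)_+$ supported close enough to~$x$, (\ref{Eq_Sep}) gives
\[
\ph b \ph = \ph^2 E(b) \geq \ph^2 \bigl( E(b)(x) - \eta \bigr).
\]
So $\cc{\ph^2 c} \leq \nu$. By minimality, a sum of some number $j$ of translates $u^m \ph^2 u^{-m}$ is invertible, so $\cc{1} \leq j \cc{\ph^2}$. Consequently, if $r j \cc{1} \leq s \cc{c}$ in $\W(D)$, then in $\W(B)$ we have
\[
r \cc{1} \leq r j \cc{\ph^2} \leq s \cc{\ph^2 c} \leq s \nu.
\]
Since $D$ is simple, this applies with $r = 1$ and some~$s$. If $\DF(D) = \varnothing$, then by Corollary~\ref{C_Pure}(1) it applies with $s = 1$ and every~$r$.
\end{proof}

\begin{lem}\label{L_Window}
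Let $a \in M_n(B)_+$ and $r, s \in \N$ satisfy $r \cc{1} \leq s \cc{a}$. Then there are $K \in \N$ and a selfadjoint $b \leq a$ of propagation at most $K$ such that, for all $N > 2K$,
\[
r (N - 2K) \cc{1} \leq s \cc{b_{[N]}} \qquad \text{in } \W(C).
\]
\end{lem}

\begin{proof}
Choose $v \in M_{sn, r}(B)$ with $v^* (1_s \otimes a) v \geq 2$. Perturbing $v$ and~$a$, we get $K$ and a selfadjoint $b \leq a$ such that $v$ and $b$ have propagation at most $K$ and $v^* (1_s \otimes b) v \geq 1$. For $K \leq j < N - K$, the matrix $v u^j$ involves only the powers $1, u, \ldots, u^{N-1}$. So $v u^K U_{N - 2K} = U_N w$ for a matrix $w$ over~$C$. Compress the inequality by $u^K U_{N-2K}$ and apply~$E$, getting $w^* (1_s \otimes b)_{[N]} w \geq 1_{r (N - 2K)}$.
\end{proof}

From here until Theorem~\ref{T_Main}, we assume that $\DF(D) \neq \varnothing$. Then also $\DF(B) \neq \varnothing$. Otherwise, Theorem~\ref{T_States} gives $(r+1) \cc{1} \leq r \cc{1}$ in $\W(B)$ for some~$r$. Applying Lemma~\ref{L_Window} with $a = 1$, and then any $d \in \Omega_X$, we would get $(r+1)(N - 2K) \leq r N$ for all large~$N$.

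\subsection{Comparison}

The counting in the next proof is analogous to the greedy arguments used for dynamical comparison, as in~\cite{Nar}.

\begin{lem}\label{L_Greedy}
Let $\gamma > 0$, and let $c \in D_+$ be a contraction with $d(c) \leq \gamma$ for all $d \in \DF(D)$. Let $L \in \N$, and let $q \in M_p(B)$ be selfadjoint with propagation less than~$L$. If $d(E(q)) \geq (2L + 1) \gamma$ for all $d \in \Omega_X$, then $\cc{c} \leq \cc{q}$ in $\W(B)$.
\end{lem}

\begin{proof}
Write $q = \sum_{|m| < L} u^m q_m$ with $q_m \in M_p(C)$, so that $q_0 = E(q)$. Choose $L$-separated functions $\ph_1, \ldots, \ph_M$ with $\sum_i \ph_i^2 = 1$, and set $s_l = \sum_{i \leq l} \ph_i^2 c$. We prove by induction that $s_l$ is a limit of elements $w^* q w$ with $w \in M_{p,1}(C)\, c$. The case $l = 0$ is trivial, and the case $l = M$ proves the lemma.

Let $\ep \in (0,1)$, and suppose $w \in M_{p,1}(C)\, c$ satisfies $\| w^* q w - s_{l-1} \| < \ep$. Set $w_m = q_m^* \af^{-m}(w)$, so that
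\[
w^* q v = \sum_{|m| < L} u^m w_m^* v \qquad \text{for all } v \in M_{p,1}(C).
\]
Set $t = \ep^{-2} \sum_{|m| < L} w_m w_m^*$, and let $d \in \Omega_X$. We have $w_m w_m^* \precsim \af^{-m}(c)$ over~$C$. Also $d(\af^{-m}(c)) \leq \gamma$, because $d \circ \af^{-m}$ restricts to a dimension function on~$D$. Therefore
\[
d(q_0 - t) \geq (2L + 1)\gamma - (2L - 1) \gamma \geq d(c) + \gamma .
\]
By Proposition~\ref{P_CXD}, $\cc{c} \leq \cc{q_0 - t}$ in $\W(C)$. Lemma~\ref{L_Fit}, applied in~$C$, gives $v \in M_{p,1}(C)\, c$ with $\| v^* q_0 v - c \| < \ep$ and $\| w_m^* v \| \leq \sqrt{2}\, \ep$ for all~$m$. Hence $\| w^* q v \| \leq 3 L \ep$. By~(\ref{Eq_Sep}), $\ph_l v^* q v \ph_l = \ph_l^2 v^* q_0 v$. So $w' = w + v \ph_l$, which is again in $M_{p,1}(C)\, c$, satisfies
\[
\| (w')^* q w' - s_l \| < (2 + 6L) \ep. \qedhere
\]
\end{proof}

\begin{prp}\label{P_Comp}
The algebra $B$ satisfies (P1).
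\end{prp}

\begin{proof}
Let $\delta > 0$. Fix an integer $k > 1/\delta$, set $\gamma = 1/(10k)$, and choose $c \in D_+$ as in Corollary~\ref{C_Pure}(2). We claim that $c \precsim a$ for every $a \in M_n(B)_+$ with $\inf_{d \in \DF(B)} d(a) \geq \delta$.

Such an $a$ is nonzero, so $\cc{a}$ is full by Lemma~\ref{L_Simple}. By Theorem~\ref{T_States}, $r \cc{1} \leq r k \cc{a}$ for some~$r$. Take $K$ and $b$ from Lemma~\ref{L_Window}, and set $N = 4K$ and $q = U_N^* b U_N$. Then $q$ has propagation less than $2N$. For $d \in \Omega_X$,
\[
d(E(q)) = d(b_{[N]}) \geq (N - 2K)/k = 5 N \gamma \geq (4N + 1) \gamma.
\]
Lemma~\ref{L_Greedy}, with $L = 2N$, gives $\cc{c} \leq \cc{q} \leq \cc{b} \leq \cc{a}$, as claimed.

By Proposition~\ref{P_Crit}, and since $\delta$ is arbitrary, $\mu \leq \nu$ in $\W(B)$ whenever $d(\nu) - d(\mu)$ is bounded below on $\DF(B)$ by a positive constant. Now suppose $(j+1)\mu \leq j \nu$. If $\nu = 0$, then $\mu = 0$. Otherwise $\cc{1} \leq m \nu$ for some~$m$, and
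\[
d(\nu) - d(\mu) \geq \frac{d(\nu)}{j+1} \geq \frac{1}{m (j+1)}
\]
for all $d \in \DF(B)$. So $\mu \leq \nu$.
\end{proof}

\subsection{Almost Divisibility}

The following estimate, of Szeg\H{o} type, says that ranks in $B$ are approximated by normalized ranks of matrices over~$C$. The function $g$ in its proof comes from Lemma~3.3 of~\cite{Lnd}.

\begin{lem}\label{L_Szego}
Let $b \in M_n(B)$ be selfadjoint with propagation at most~$K$, and let $N > 2K$. Then $| d(b_{[N]}) - N d(b) | \leq 2 K n$ for all $d \in \DF(B)$.
\end{lem}

\begin{proof}
Write $b = \sum_{|m| \leq K} b_m u^m$. Let $S \in M_N$ be the cyclic shift $e_j \mapsto e_{j+1}$, with indices $0, \ldots, N-1$. Define a selfadjoint element of $M_{Nn}(B)$ by
\[
b' = \sum_{|m| \leq K} S^m \otimes b_m u^m.
\]
Let $V = \operatorname{diag}(1, u, \ldots, u^{N-1}) \otimes 1_n$. The $(i,j)$ block of $V^* b' V$ is the sum of the elements $u^{-i} b_m u^{m + j}$ with $m \equiv i - j \pmod N$. If $K \leq i < N - K$, only $m = i - j$ can occur, and this block is $E(u^{-i} b u^j)$. Thus $V^* b' V - b_{[N]}$ has at most $2Kn$ nonzero rows, and $| d(b') - d(b_{[N]}) | \leq 2 K n$ by~(\ref{Eq_Perturb}). It remains to show that $d(b') = N d(b)$.

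Let $L \in \N$. Choose an $L$-separated $\ph \colon X \to [0,1]$ which equals $1$ on a nonempty open set. The elements $\ph, \af(\ph), \ldots, \af^{L-1}(\ph)$ are orthogonal and unitarily equivalent in~$B$, so $d(\ph) \leq 1/L$. Hence $\psi = \sum_{|i| \leq K} \af^i(\ph)$ satisfies $d(\psi) \leq (2K + 1)/L$. Define
\[
g = \sum_{j=0}^{\infty} \prod_{i=0}^{j} \af^i(1 - \ph) \in C(X).
\]
By minimality and compactness, only finitely many terms are nonzero. We have $g = (1 - \ph)(1 + \af(g))$, so $g - \af(g) = 1$ wherever $\ph$ vanishes. Therefore, for $|m| \leq K$, we have $g - \af^m(g) = m$ wherever $\psi$ vanishes.

Write $S = \exp(iH)$ with $H \in M_N$ selfadjoint, and set $Z = \exp(i g H) \otimes 1_n$. This is a unitary whose entries are central in~$C$. So
\[
Z (1_N \otimes b) Z^* - b' = \sum_{|m| \leq K} \bigl[ \exp \bigl( i (g - \af^m(g)) H \bigr) - S^m \bigr] (1_N \otimes b_m u^m).
\]
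Each bracket vanishes wherever $\psi$ does, so the sum lies in $\overline{\psi M_{Nn}(B)}$. By~(\ref{Eq_Perturb}), $| N d(b) - d(b') | \leq N n (2K + 1)/L$. Let $L \to \infty$.
\end{proof}

The passage from ranks to almost divisibility in the final proof is standard; compare Corollary~2.5 of~\cite{Th}.

\begin{thm}[Theorem~4.6 of~\cite{ABMPS}]\label{T_Main}
Suppose that $h$ is a minimal homeomorphism of an infinite compact metric space~$X$, that $D$ is a simple unital pure C*-algebra, and that $\af \in \Aut(C(X,D))$ lies over~$h$. Then $C^*(\Z, C(X,D), \af)$ is pure.
\end{thm}

\begin{proof}
If $\DF(D) = \varnothing$, then $\W(B)$ has just one nonzero element by Lemma~\ref{L_Simple}, and (P1) and (P2) are trivial. So assume $\DF(D) \neq \varnothing$. Proposition~\ref{P_Comp} gives (P1).

For (P2), let $a \in M_n(B)_+$, $\ep > 0$, and $k \in \N$. We may assume $(a - \ep)_+ \neq 0$. By Lemma~\ref{L_Simple}, there is $\gamma > 0$ with $d(a) \geq d(a - \ep) \geq \gamma$ for all $d \in \DF(B)$. Choose a selfadjoint $b$, of propagation at most some~$K$, with $a - \ep/2 \leq b \leq a$. Choose $N > 2K$ so large that $\theta = (2Kn + 1)/N$ satisfies $(2k + 2) \theta < \gamma$. Lemma~\ref{L_Div} gives $\lambda_0 \in \W(C)$ with
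\[
(2k+1) N \lambda_0 \leq \cc{b_{[N]}} + \cc{1} \qquad \text{and} \qquad \cc{b_{[N]} - \ep/2} \leq (2k+1) N \lambda_0 + \cc{1}.
\]
Pass to $\W(B)$, and apply Lemma~\ref{L_Szego} to $b$ and to $b - \ep/2$. For all $d \in \DF(B)$, we get
\[
d(a - \ep) - \theta \leq (2k + 1)\, d(\lambda_0) \leq d(a) + \theta .
\]
By the choice of~$\theta$, the class $\lambda = 2 \lambda_0$ satisfies $k\, d(\lambda) < d(a)$ and $d(a - \ep) < (k+1)\, d(\lambda)$. In particular, $\lambda \neq 0$. Lemma~\ref{L_Simple} and Corollary~\ref{C_Pure}(1) now give $k \lambda \leq \cc{a}$ and $\cc{a - \ep} \leq (k+1) \lambda$.
\end{proof}

\section{An Example}\label{S_Ex}

\begin{exa}
The algebra $D = C^*_{\mathrm{r}}(F_2)$ is pure, by~\cite{AGKEP} and Theorem~5.13 of~\cite{APTV}. Let $h \colon X \to X$ be one of the minimal subshifts of~\cite{GK} for which $C^*(\Z, X, h)$ fails to have strict comparison. By Theorem~\ref{T_Main}, $C^*(\Z, C(X,D), \af)$ is nevertheless pure for every $\af$ lying over~$h$. The proof shows why the topology of $X$ does no harm: in Step~1 of Proposition~\ref{P_CXD}, dimension affects only the size of~$c$, and the conclusion of Proposition~\ref{P_Crit} does not depend on that size. Examples of this kind, and many others, are in Section~7 of~\cite{ABMPS}.
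\end{exa}

\end{document}
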